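\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construct}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
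\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\solv}{solv}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Optimal virtually torsion-free covers of minimax groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kropholler and Lorensen determined which virtually solvable minimax groups are quotients of virtually torsion-free ones. We prove that each such group is the quotient of a torsion-free minimax group by an abelian normal subgroup, and that it also has a virtually torsion-free cover satisfying exactly the same laws. If the group is finitely generated and its Fitting subgroup has class $c$, the latter cover can be given a kernel of class at most $\max\{1,\lfloor c/2\rfloor\}$. We show that this bound is best possible, and we find the exact trade-off between the class of the kernel and the class of the Fitting subgroup of the cover. We answer both open questions posed by Kropholler and Lorensen. Finally, we extend their characterization to all virtually solvable groups of finite rank.
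\end{abstract}

\tableofcontents

\section{Introduction}

A {\it virtually solvable minimax group} is a group with a subnormal series of finite length whose factors are finite, infinite cyclic, or quasicyclic. Following Kropholler and Lorensen \cite{KL}, we write $\M$ for the class of these groups and $\M_1$ for the subclass of virtually torsion-free ones. The {\it spectrum} $\spec(G)$ is the set of primes $p$ such that $\Z(p^\infty)$ is a section of $G$. For a set of primes $\pi$, the classes $\M^\pi$ and $\M_1^\pi$ consist of the groups in $\M$ and $\M_1$ whose spectrum lies in $\pi$. An epimorphism $\phi:G^\ast\to G$ is a {\it covering}, and $G^\ast$ is a {\it cover} of $G$. We speak of an {\it $\M_1^\pi$-covering} when $G^\ast\in\M_1^\pi$.

The groups in $\M_1$ are linear over $\Q$, whereas the other groups in $\M$ are not even residually finite. An $\M_1$-cover therefore allows linear methods to be applied to a nonlinear group. In \cite{KL} such covers are used to estimate return probabilities of random walks.

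Two terms are needed to state the main theorem of \cite{KL}. A group $G$ acts {\it $\pi$-integrally} on a module if each $g\in G$ acts as a root of a nonzero integer polynomial whose leading coefficient has all its prime divisors in $\pi$. We call $\phi:G^\ast\to G$ a {\it Fitting covering} if $\phi^{-1}(\Fitt(G))$ is nilpotent, in which case this subgroup is $\Fitt(G^\ast)$. Throughout the introduction, $N=\Fitt(G)$ and $N^\ast=\Fitt(G^\ast)$. The nilpotency class, derived length, and solvable radical are denoted by $\nil$, $\der$, and $\solv$.

\begin{theorem}[{\cite[Theorems 1.5 and 1.13]{KL}}]\label{KL}
An $\M$-group $G$ has an $\M_1^\pi$-cover if and only if $G/N$ is finitely generated, $\spec(N)\subseteq\pi$, and $G$ acts $\pi$-integrally on $N_{\rm ab}$. These conditions hold with $\pi=\spec(G)$ if $G$ is finitely generated. Whenever they hold, there is a Fitting $\M_1^\pi$-covering with
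\begin{equation}\label{pres}
\nil N^\ast=\nil N,\qquad \der(N^\ast)=\der(N),\qquad \der(\solv(G^\ast))=\der(\solv(G)).
\end{equation}
\end{theorem}

We know of no later improvement of this theorem, and we take it as our starting point. Its authors leave two questions open.

\begin{question}[{\cite[Open Question 1.6]{KL}}]\label{q1}
If $G$ is finitely generated and $\pi=\spec(G)$, can the covering in Theorem \ref{KL} be chosen with abelian kernel?
\end{question}

\begin{question}[{\cite[Open Question 6.5]{KL}}]\label{q2}
Can the cover in Theorem \ref{KL} be chosen torsion-free?
\end{question}

They conjecture that the answer to the first question is negative.

\subsection{Laws and kernels}

The equalities (\ref{pres}) say that three particular laws pass to the cover. Our main theorem shows that all laws can be made to do so, including those that hold only on cosets of $N$. The following notion is a form of the coset identities of Wilson and Zelmanov \cite{WZ}.

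\begin{definition}
A {\it coset law} of $G$ consists of a word $w(x_1,\dots,x_n)$ and elements $q_1,\dots,q_n$ of $G/N$ such that $w(g_1,\dots,g_n)=1$ whenever $g_iN=q_i$ for all $i$. A Fitting covering identifies $G^\ast/N^\ast$ with $G/N$. It {\it preserves laws} if every coset law of $G$ is a coset law of $G^\ast$.
\end{definition}

If $\phi$ preserves laws and $N\le H\le G$, then $H$ and $\phi^{-1}(H)$ generate the same variety. In particular, (\ref{pres}) holds.

\begin{theorem}\label{main}
Let $G$ be an $\M$-group satisfying the conditions of Theorem \ref{KL} for $\pi$, and let $c=\nil N$. Put $\delta=2$ if $G$ is finitely generated and $\delta=1$ otherwise.
\begin{enumerate}[{\rm I.}]
\item There is a Fitting $\M_1^\pi$-covering $\phi:G^\ast\to G$ that preserves laws and satisfies
\[\nil(\Ker\phi)\le\max\{1,\lfloor c/\delta\rfloor\}.\]
\item For every $m\ge1$, there is a Fitting $\M_1^\pi$-covering $\phi:G^\ast\to G$ with
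\[\nil(\Ker\phi)\le m\quad\text{and}\quad \nil N^\ast\le C:=\max\Big\{c,\ c-\delta+\Big\lfloor\frac{c-\delta}{m}\Big\rfloor\Big\}.\]
\end{enumerate}
In both parts, $G^\ast$ can be taken finitely generated if $G$ is.
\end{theorem}

Taking $m=1$, we see that an abelian kernel is always attainable. For finitely generated $G$, the price is that $\nil N^\ast$ may rise to $\max\{c,2c-4\}$. Neither part of the theorem can be improved.

\begin{theorem}\label{sharp}
Let $\delta\in\{1,2\}$ and $c\geq 1$. In each of the following statements, $G$ is a solvable minimax group that has an $\M_1$-cover, satisfies $\nil N=c$, and is finitely generated if $\delta=2$.
\begin{enumerate}[{\rm I.}]
\item If $c\ge2\delta$, there is a group $G$ for which every Fitting $\M_1$-covering with $\nil N^\ast=c$ and $\der(G^\ast)=\der(G)$ has a kernel of class at least $\lfloor c/\delta\rfloor$.
\item If $m\ge1$ and $C>c$, there is a group $G$ for which every Fitting $\M_1$-covering with a kernel of class at most $m$ has $\nil N^\ast\ge C$.
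\end{enumerate}
\end{theorem}

The first parts of the two theorems confirm the conjecture of Kropholler and Lorensen and locate the threshold.

\begin{corollary}
Question \ref{q1} has a positive answer when $\nil N\le3$. For each $c\ge4$, it has a negative answer for some group with $\nil N=c$. No bound on the class of the kernel holds for all finitely generated $\M$-groups.\qed
\end{corollary}

\subsection{Torsion-free covers}

If the Fitting subgroup is left unconstrained, then all torsion can be removed while the kernel stays abelian.

\begin{corollary}\label{tf}
Every group with an $\M_1^\pi$-cover is isomorphic to $G^\ast/A$, where $G^\ast$ is a torsion-free $\M^\pi$-group and $A$ is abelian. In particular, this applies to every finitely generated $\M$-group $G$, with $\pi=\spec(G)$.
\end{corollary}

Corollaries 6.3 and 6.4 of \cite{KL} provide torsion-free covers that retain either the derived length or the class of the Fitting subgroup. One cannot retain both, so Question \ref{q2} also has a negative answer.

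\begin{proposition}\label{finite}
There is a finite solvable group $G$ with $\der(G)=3$ and $\nil N=2$ that has no covering $\phi:G^\ast\to G$ in which $\der(G^\ast)=3$ and $\phi^{-1}(N)$ is torsion-free of class $2$.
\end{proposition}

\subsection{Groups of finite rank}

A group has {\it finite rank} if, for some $r$, each of its finitely generated subgroups can be generated by $r$ elements. Preservation of laws allows us to drop the minimax hypothesis from Theorem \ref{KL}.

\begin{theorem}\label{rank}
Let $G$ be a virtually solvable group of finite rank and $\pi$ a set of primes. The following statements are equivalent.
\begin{enumerate}[{\rm I.}]
\item $G$ is covered by a virtually torsion-free, virtually solvable group of finite rank whose spectrum lies in $\pi$.
\item $N$ is nilpotent, $G/N$ is finitely generated and virtually abelian, $\spec(N)\subseteq\pi$, and $G$ acts $\pi$-integrally on $N_{\rm ab}$.
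\end{enumerate}
If they hold, the covering can be chosen to be a Fitting covering that preserves laws.
\end{theorem}

In this generality an abelian kernel is no longer always attainable (Remark \ref{noab}).

\section{Strategy and terminology}

\subsection{Strategy for proving Theorem \ref{main}}

We begin with a cover $G_0$ supplied by Theorem \ref{KL} and map it to an algebraic group $\bU\rtimes\bT$, with $\bU$ unipotent and $\bT$ reductive. Replacing the Lie algebra of $\bU$ by a truncated free Lie algebra produces a larger cover $\Gamma$. The covers that we want are obtained from $\Gamma$ by factoring out suitable ideals of this free Lie algebra.

The danger is that a quotient of $\Gamma$ may again contain quasicyclic subgroups. {\bf Proposition \ref{crit}} reduces this danger to a linear condition at each prime $p$. Freeness provides an endomorphism $\tau$ that erases the $p$-divisible directions, and the condition is expressed in terms of $\tau$. For laws, we verify it by using the fact that a bounded $p$-adic polynomial is constant. For the trade-off in part II, we verify it with the Shirshov--Witt theorem.

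The idea of separating a $p$-adic completion into a radicable part and a compact part comes from \cite{KL}. Our Lie algebra $\fd/\fe$ plays the role of the group $\Omega$ in that paper. The map to an algebraic group is a weak form of the algebraic hull (see \cite{DP}), and the free extension of $\bT$ resembles the relative Mal'cev completion of a free group \cite{Hain}. The examples in \S\ref{examples} elaborate P. Hall's group \cite[Example 1.4]{KL}.

\subsection{Notation and quoted results}

Commutators and Lie products are left-normed. The lower central series is written $\gamma_i$, and the derived series of $G$ is written $G^{(i)}$. For a rational vector space $V$, we put $V_p=V\otimes\Q_p$. A subset of a $p$-adic space is {\it bounded} if it is relatively compact. If $\fa$ is an ideal of a nilpotent $\Q_p$-Lie algebra $\fh$, then $X\subseteq\exp\fh$ is {\it bounded modulo $\fa$} if $\log X$ has bounded image in $\fh/\fa$.

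The {\it $\pi$-isolator} of a subgroup $H$ of a nilpotent group is the set of $x$ such that $x^n\in H$ for some product $n$ of primes in $\pi$. It is a subgroup. For isolators, localization, and the Mal'cev and Lazard correspondences, see \cite{Kh,LR}. We also use the following known results.

\begin{proposition}\label{known}\
\begin{enumerate}[{\rm (i)}]
\item {\rm \cite[Proposition 1.3]{KL}} If $G\in\M$, then $\Fitt(G)$ is nilpotent and $G/\Fitt(G)$ is virtually abelian. Moreover, $G\in\M_1$ if and only if $G$ has no quasicyclic subgroup.
\item {\rm (Wehrfritz; see \cite[Theorem 7.8]{KL})} Every $\M_1^\pi$-group embeds in $\GL_n(\Z[\pi^{-1}])$ for some $n$.
\item {\rm (Baer; see \cite[Corollary 7.10]{KL})} If $S$ is a finite set of primes, every virtually solvable subgroup of $\GL_n(\Z[S^{-1}])$ lies in $\M$.
\item {\rm (\cite{LR}; see \cite[Proposition 1.1]{Lor})} A virtually solvable group $G$ of finite rank is virtually torsion-free if and only if its largest normal torsion subgroup is finite. In that case, $\Fitt(G)$ is nilpotent and $G/\Fitt(G)$ is finitely generated and virtually abelian.
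\end{enumerate}
\end{proposition}

\section{Preliminary results about unipotent groups and Lie algebras}

\subsection{Closures in unipotent groups}

Let $\bU$ be a unipotent $\Q$-group and $p$ a prime. For $H\le\bU(\Q)$, let $\fh$ be the Lie algebra of the Zariski closure of $H$, and let $\overline H$ be the closure of $H$ in $\bU(\Q_p)$. Put
\[D_p(H)=\{v\in\fh_p\ |\ \exp(\Q_pv)\subseteq\overline H\}.\]

\begin{lemma}\label{closure}\
\begin{enumerate}[{\rm (i)}]
\item $\overline H$ is open in $\exp\fh_p$, and $\overline H\cap\bU(\Q)$ lies in the $p'$-isolator of $H$.
\item $D_p(H)$ is an ideal of $\fh_p$, and $\overline H$ is bounded modulo $D_p(H)$.
\item If $K\unlhd H$ and $H/K\cong\Z(p^\infty)$, then $H$ is not bounded modulo $D_p(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a finitely generated $H_1\le H$ with the same Zariski closure, and let $a_1,\dots,a_h$ be a Mal'cev basis of $H_1$. The map $(x_1,\dots,x_h)\mapsto a_1^{x_1}\cdots a_h^{x_h}$ is an isomorphism of $\Q$-varieties onto $\exp\fh$ that takes $\Z^h$ onto $H_1$. Hence $\overline{H_1}$ is the image of $\Z_p^h$. It is therefore open, and $\overline H=H\overline{H_1}$. A rational point of $\overline{H_1}$ has coordinates in $\Z_{(p)}$, so it lies in the $p'$-isolator of $H$.

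(ii) The groups $\exp(\Q_pv)$ with $v\in D_p(H)$ generate a nilpotent group $R$ with divisible abelianization. Thus $R$ is radicable, and $\log R$ is a $\Q$-subalgebra. The closure of $\log R$ is a $\Q_p$-subalgebra whose exponential lies in $\overline H$, so it equals $D_p(H)$. This subalgebra is normalized by $H$ and hence is an ideal.

Modulo $\exp D_p(H)$, the group $\overline H$ is closed and contains no nontrivial group $\exp(\Q_pv)$. If it were unbounded, it would contain elements $\exp v_n$ with $p^{k_n}v_n\to v\ne0$ and $k_n\to\infty$. For each $x\in\Q_p$, it would then contain $\exp(xp^{k_n}v_n)$ for large $n$, and so also $\exp(xv)$. This is a contradiction.

(iii) The groups $H$ and $K$ have the same Zariski closure. By (i), $\overline K$ is open in $\exp\fh_p$ and $\overline K\cap H=K$. Hence $H$ meets infinitely many cosets of $\overline K$. A subset of $\exp\fh_p$ that is bounded modulo $D_p(K)$ meets only finitely many.
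\end{proof}

\begin{lemma}\label{elliptic}
Let $\fh$ be a finite-dimensional nilpotent $\Q_p$-Lie algebra and $T$ a group acting on $\fh$ through a bounded group of automorphisms. If the first coordinates of the elements of $X\subseteq(\exp\fh)\rtimes T$ form a bounded set, then the same holds for $\langle X\rangle$.
\end{lemma}

\begin{proof}
The $T$-translates of these coordinates form a bounded set $Y$, and it suffices to show that $\langle Y\rangle$ is bounded. Represent $\exp\fh$ by unitriangular matrices. For large $k$, the set $Y$ lies in the compact group of unitriangular matrices whose $(i,j)$ entry belongs to $p^{-k(j-i)}\Z_p$ for all $i<j$.
\end{proof}

\subsection{Subalgebras of free Lie algebras}

Let $\fm$ be a free Lie algebra over a field. Grade it by giving the free generators positive integer weights, with finitely many generators of each weight. The Shirshov--Witt theorem, in its graded form, states that every graded subalgebra of $\fm$ is free on a set of homogeneous elements \cite[Chapter 2]{Reu}. Write $\fm[\nu]$ for the sum of the components of weight at least $\nu$.

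\begin{lemma}\label{SW}
For any subalgebra $\fr$ of $\fm$ and any $\nu\geq 1$, there are finitely many positive integers $\nu_i$ and elements $r_i\in\fr\cap\fm[\nu_i]$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item The $r_i$ generate $\fr$ modulo $\fr\cap\fm[\nu]$.
\item Give the variable $X_i$ weight $\nu_i$. If $u$ is a Lie polynomial with $u(r_1,r_2,\dots)\in\fm[\nu]$, then every nonzero homogeneous component of $u$ has weight at least $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\ne0$, let $r^\circ$ be its nonzero component of least weight. The elements $r^\circ$ with $r\in\fr$ are exactly the nonzero homogeneous elements of a graded subalgebra. Choose homogeneous free generators for this subalgebra. Write those of weight less than $\nu$ as $r_i^\circ$ with $r_i\in\fr$, and let $\nu_i$ be their weights.

If $r\in\fr\setminus\fm[\nu]$, then subtracting a suitable polynomial in the $r_i$ removes $r^\circ$. Repeating this proves (i). If $u^\circ$ is the lowest component of $u\neq0$, then $u^\circ(r_1^\circ,r_2^\circ,\dots)$ is nonzero and so is the lowest component of $u(r_1,r_2,\dots)$. This proves (ii).
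\end{proof}

\section{A family of covers}\label{family}

In this section and the next, $G$, $\pi$, $c$, and $\delta$ are as in Theorem \ref{main}. If $c=0$, then $G$ is finite and serves as its own cover, so we assume $c\ge1$.

Fix a covering $\phi_0:G_0\to G$ as in Theorem \ref{KL}. Put $K_0=\Ker\phi_0$ and $N_0=\phi_0^{-1}(N)$, so that $\nil N_0=c$. If $\delta=2$, we pass to a subgroup to make $G_0$ finitely generated. Replacing $\pi$ by $\spec(G_0)$, we may assume that $\pi$ is finite.

\subsection{The group $\Gamma$}

Regard $G_0$ as a subgroup of $\GL_n(\Z[\pi^{-1}])$, and let $\bG_1$ and $\mathbf N_1$ be the Zariski closures of $G_0$ and $N_0$. Recall that Levi decompositions exist over $\Q$ \cite{Mos}. A Levi subgroup $\mathbf S$ of $\mathbf N_1$ acts on the Lie algebra of the unipotent radical by semisimple operators. These operators are also unipotent, because $\mathbf N_1$ is nilpotent. Hence $\mathbf S$ centralizes the unipotent radical. It is thus the only Levi subgroup of $\mathbf N_1$, and it is normal in $\bG_1$.

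Put $\bG=\bG_1/\mathbf S$, and let $\eta:G_0\to\bG(\Q)$ be the induced map. Its image is Zariski dense, and $\eta(N_0)$ is unipotent. The nilpotent group $\Ker\eta$ has a subgroup of finite index that is diagonalizable over a number field, with eigenvalues that are units away from $\pi$. By Dirichlet's unit theorem, $\Ker\eta$ is polycyclic.

Choose a Levi decomposition $\bG=\bU\rtimes\bT$, and let $t(g)$ be the $\bT$-component of $\eta(g)$. The identity component $\bT^\circ$ is a torus. Let $\fk_0\subseteq\fn\subseteq\fu$ be the Lie algebras of the Zariski closures of $\eta(K_0)$ and $\eta(N_0)$, and of $\bU$. They are $\bG$-invariant, and $\gamma_{c+1}\fn=0$. As $G_0/N_0$ is virtually abelian, $\bG^\circ$ acts trivially on $\fu/\fn$; in particular, $[\fu,\fu]\subseteq\fn$. Fix $s\ge1$ with $\gamma_{s+1}\fu=0$.

Let $\ff=\bigoplus_{j\ge1}\ff_j$ be the free Lie algebra on the vector space $\fu$, and let $\iota:\fu\to\ff_1$ be the canonical isomorphism. The group $\bT$ acts on $\ff$, and $\iota^{-1}$ extends to an equivariant epimorphism $\rho:\ff\to\fu$. Put
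\[\fm=\rho^{-1}(\fn),\qquad \fk=\rho^{-1}(\fk_0).\]
For an integer $\ell\ge s$, to be chosen later, define
\[\bF=\exp(\ff/\ff_{>\ell})\rtimes\bT.\]
For an ideal $\fj\supseteq\ff_{>\ell}$, we abbreviate $\exp(\fj/\ff_{>\ell})$ to $\exp\fj$. The map $\rho$ induces a homomorphism $\rho:\bF\to\bG$. As a morphism of varieties, it has the section $\sigma$ given by $\sigma(\exp(v)t)=\exp(\iota v)t$.

Pick $g_1,\dots,g_k$ that generate $G_0$ modulo $N_0$, and set
\[\Gamma=\big\langle\,(g,\sigma\eta(g))\ \big|\ g\in N_0\cup\{g_1,\dots,g_k\}\,\big\rangle\le G_0\times\bF(\Q).\]
Let $\mu:\Gamma\to G_0$ and $\lambda:\Gamma\to\bF(\Q)$ be the projections. Then $\rho\lambda=\eta\mu$, and $\psi=\phi_0\mu$ maps $\Gamma$ onto $G$. With $M=\psi^{-1}(N)$, we have
\begin{equation}\label{incl}
\lambda(M)\le\exp\fm,\qquad\lambda(\Ker\psi)\le\exp\fk.
\end{equation}

A morphism of affine $\Q$-varieties involves only finitely many denominators. Consequently,
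\begin{equation}\label{Sint}
\text{\it every $\Q$-representation of $\bF$ maps $\lambda(\Gamma)$ into some $\GL_{n'}(\Z[S^{-1}])$ with $S$ finite.}
\end{equation}
It follows from Proposition \ref{known}(iii) that $\Gamma\in\M$.

\subsection{Local structure at a prime}

Fix a prime $p$, and put
\[\fd=D_p(\eta(N_0)),\qquad\fe=D_p(\eta(K_0)).\]
Then $\fe\subseteq\fd\subseteq\fn_p$. Both subalgebras are normalized by $\eta(G_0)$, so they are $\bG$-invariant ideals of $\fu_p$.

\begin{lemma}\label{local}\
\begin{enumerate}[{\rm (i)}]
\item The action of $t(G_0)$ on $\fu_p/\fd$ is bounded.
\item A polynomial map from a finite-dimensional $\Q_p$-space to $\bU(\Q_p)$ with values in $\overline{\eta(K_0)}$ is constant modulo $\exp\fe$.
\item $[\fk_0,\fd]\subseteq\fe$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $G_0$ acts on $\fu/\fn$ through a finite group. By Lemma \ref{closure}, it preserves a compact neighborhood of $0$ in $\fn_p/\fd$, namely the image of $\log\overline{\eta(N_0)}$. Hence it acts boundedly on every $\bG$-composition factor of $\fu_p/\fd$. Since $\bU$ acts trivially on these factors, $g$ acts on them as $t(g)$. Finally, $\fu_p/\fd$ is the direct sum of these factors as a $\bT$-module.

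(ii) The map is bounded modulo $\fe$ by Lemma \ref{closure}(ii), and a bounded polynomial is constant.

(iii) Let $x\in\eta(K_0)$. Since $\exp\fd\le\overline{\eta(N_0)}$ normalizes $\overline{\eta(K_0)}$, statement (ii) applies to the map $v\mapsto[x,\exp v]$ on $\fd$. Thus $x$ centralizes $\fd/\fe$, and the elements $\log x$ span $\fk_0$.
\end{proof}

Choose, once and for all, a $\bT$-invariant complement to $\fd$ in $\fu_p$. The projection onto it along $\fd$ extends to a graded, $\bT$-equivariant endomorphism $\tau$ of $\ff_p$. We also write $\tau$ for the induced endomorphism of $\bF(\Q_p)$, which is the identity on $\bT$. Comparing values on $\ff_1$ shows that
\begin{equation}\label{cong}
\rho\tau\equiv\rho\pmod{\fd}.
\end{equation}

\begin{lemma}\label{bdd}
The group $\tau(\lambda(\Gamma)\cap\exp\ff)$ is bounded. Moreover, $\Gamma\in\M^\pi$.
\end{lemma}

\begin{proof}
The algebra $\tau(\ff_p)$ is generated by a $\bT$-module isomorphic to $\fu_p/\fd$. By Lemma \ref{local}(i), $t(G_0)$ acts boundedly on its truncation. For $g\in N_0$, the elements $\tau\sigma\eta(g)=\exp(\tau\iota\log\eta(g))$ form a bounded set, because $\eta(N_0)$ is bounded modulo $\fd$. Only finitely many other generators of $\Gamma$ remain, so Lemma \ref{elliptic} gives the first assertion.

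If $p\notin\pi$, then $\eta(G_0)$ is bounded. Hence $\fd=0$, $\tau$ is the identity, and $\lambda(M)$ is bounded. By Lemma \ref{closure}(iii), $p\notin\spec(\lambda(M))$. Since $M\le N_0\times\lambda(M)$ and $\Gamma/M$ is virtually polycyclic, $p\notin\spec(\Gamma)$.
\end{proof}

\subsection{A criterion for virtual torsion-freeness}

\begin{definition}
A $\bT$-invariant ideal $\fj$ of $\ff$ containing $\ff_{>\ell}$ is {\it admissible} if, for every prime $p$, each $z\in\fj_p$ with $\tau(z)\in(\ff_{>\ell})_p$ satisfies $\rho(z)\in\fe$.
\end{definition}

\begin{proposition}\label{crit}
Let $\fj$ be admissible, and let $G^\ast$ be the image of $\Gamma$ in $G\times(\bF/\exp\fj)(\Q)$. Then the projection $\phi:G^\ast\to G$ is a Fitting $\M_1^\pi$-covering. Moreover:
\begin{enumerate}[{\rm (i)}]
\item if $\gamma_{m+1}\fk\subseteq\fj$, then $\nil(\Ker\phi)\le m$;
\item if $\gamma_{C+1}\fm\subseteq\fj$ with $C\ge c$, then $\nil\phi^{-1}(N)\le C$.
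\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{bdd}, $G^\ast\in\M^\pi$. By (\ref{incl}), $\phi^{-1}(N)$ embeds in $N\times\exp((\fm+\fj)/\fj)$, and $\Ker\phi$ embeds in $\exp((\fk+\fj)/\fj)$. This shows that $\phi$ is a Fitting covering and proves (i) and (ii). It remains to show that $G^\ast$ has no quasicyclic subgroup.

Suppose that it has a quasicyclic $p$-subgroup. The image of $\Gamma$ in $\bF/\exp\fj$ is residually finite by (\ref{Sint}). Hence this subgroup has the form $P\times1$, where $P\le\psi(J)$ and $J=\lambda^{-1}(\exp\fj)$.

By Lemma \ref{bdd}, the linear map $\tau$ takes $\log\lambda(J)$ to a bounded set. Thus $\log\lambda(J)$ is bounded modulo the kernel of $\tau$ on $(\fj/\ff_{>\ell})_p$. By admissibility, $\rho$ maps that kernel into $\fe$. So $\eta\mu(J)=\rho\lambda(J)$ is bounded modulo $\fe$. The same is true of $\eta(K_0)$, and hence of the product $\eta(\mu(J)K_0)$.

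This product contains $\eta(E)$, where $E=\phi_0^{-1}(P)$. The group $\eta(E)/\eta(K_0)$ is the quotient of $P$ by a polycyclic subgroup, because $\Ker\eta$ is polycyclic. It is therefore quasicyclic, contradicting Lemma \ref{closure}(iii).
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{tf}}

If $G$ is finitely generated, then any cover of $G$ has a finitely generated subgroup that maps onto $G$. This subgroup inherits all the properties asserted in Theorem \ref{main}. So we need not concern ourselves further with the last sentence of the theorem.

\subsection{Comparing $\rho$ with $\rho\tau$}

Fix a prime $p$. Let $\alpha:\ff_p\to\fu_p/\fe$ be the map induced by $\rho$, and let $\fn^i$ be the image of $\gamma_i\fn_p$ in $\fu_p/\fe$. Thus $\fn^{c+1}=0$. Define
\[b=b_p=\alpha\tau-\alpha.\]
This linear map is $\bT$-equivariant and vanishes on $\ff_{>\ell}$. By (\ref{cong}), its values lie in $\fd/\fe$. If $\tau(z)\in(\ff_{>\ell})_p$, then $b(z)=-\alpha(z)$. So admissibility requires precisely that $b$ vanish on all such $z$ in $\fj_p$.

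For $k\in\fk_p$, Lemma \ref{local}(iii) says that $\alpha(k)$ centralizes $\fd/\fe$. Hence, for all $y\in\ff_p$,
\begin{equation}\label{bform}
b([k,y])=[\alpha(k)+b(k),\alpha\tau(y)]-[\alpha(k),\alpha(y)]=[b(k),\alpha\tau(y)].
\end{equation}

The next lemma is the only step in which finite generation of $G$ affects the bounds.

\begin{lemma}\label{delta}
There are subspaces $\fk^+$ and $\fk^-$ with $\fk_p=\fk^++\fk^-$, $b(\fk^+)\subseteq\fn^\delta$, and $\tau(\fk^-)=0$.
\end{lemma}

\begin{proof}
If $\delta=1$, take $\fk^-=0$. Suppose that $\delta=2$, so that $G_0$ is finitely generated.

Call a character of $\bT^\circ$ a {\it unit weight} if its values on $t(G_0)\cap\bT^\circ$ have $p$-adic absolute value $1$. For a rational $\bT$-module $V$ over $\Q_p$, let $V^+$ be the sum of the weight spaces with unit weights, and let $V^-$ be the sum of the others. These are $\bT$-submodules defined over $\Q_p$, and equivariant maps respect the decomposition $V=V^+\oplus V^-$. If $V$ is finite-dimensional, then $t(G_0)$ acts boundedly on $V$ exactly when $V=V^+$.

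Lemma \ref{local}(i) gives $\fu_p^-\subseteq\fd$. Hence $\tau(\ff_p)$ has only unit weights, and $\tau$ annihilates $\fk^-:=\fk_p^-$.

Since $[\fu_p^+,\fu_p^-]\subseteq\fu_p^-$, the subspace $\fd_1=\fu_p^-+[\fd,\fd]$ of $\fd$ is an ideal of $\fu_p$. The action of $t(G_0)$ on $\fu_p/\fd_1$ is bounded. Applying Lemma \ref{elliptic} to a finite generating set of $G_0$, we find that $\eta(N_0)$ is bounded modulo $\fd_1$. Its closure contains $\exp\fd$, so $\fd=\fd_1$. Therefore $\fd^+\subseteq[\fd,\fd]\subseteq\gamma_2\fn_p$. As $b$ maps $\fk^+:=\fk_p^+$ into the image of $\fd^+$, the lemma follows.
\end{proof}

\subsection{Preserving laws}

\begin{proof}[Proof of Theorem \ref{main}, part I]
Take $\ell=s$, and define
\[\fb=\{x\in\fk\ |\ b_p(x)=0\text{ for every prime }p\}.\]
By (\ref{bform}), $\fb$ is an ideal of $\ff$. It contains $\ff_{>\ell}$, and it is invariant under the Zariski dense subgroup $t(G_0)$ of $\bT$. Since $b_p$ vanishes on $\fb_p$, the ideal $\fb$ is admissible. Let $\phi:G^\ast\to G$ be the covering that Proposition \ref{crit} attaches to it.

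\medskip
{\it Step 1: The covering preserves laws.}
Let $(w;q_1,\dots,q_n)$ be a coset law of $G$, and choose $x_i\in\Gamma$ with $\psi(x_i)N=q_i$. Put $y=\lambda(w(x_1,\dots,x_n))$. Then $y\in\exp\fk$ by (\ref{incl}), and we must prove that $y\in\exp\fb$. Equivalently, we must prove for each $p$ that $\rho\tau(y)\equiv\rho(y)$ modulo $\exp\fe$.

Write $h_i=\mu(x_i)$, and consider the polynomial map
\[\Theta:\fd^n\to\bU(\Q_p),\qquad\Theta(v_1,\dots,v_n)=w\big(\eta(h_1)\exp v_1,\dots,\eta(h_n)\exp v_n\big).\]
The coset law gives $w(h_1a_1,\dots,h_na_n)\in K_0$ for all $a_i\in N_0$. Since $\exp\fd\le\overline{\eta(N_0)}$, the values of $\Theta$ lie in $\overline{\eta(K_0)}$. By Lemma \ref{local}(ii), $\Theta$ is constant modulo $\exp\fe$. Now $\rho(y)=\Theta(0)$. By (\ref{cong}), $\rho\tau\lambda(x_i)\in\eta(h_i)\exp\fd$, so $\rho\tau(y)$ is also a value of $\Theta$. This proves the congruence.

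\medskip
{\it Step 2: The class of the kernel.}
Let $m=\max\{1,\lfloor c/\delta\rfloor\}$, so that $\delta(m+1)>c$. By Proposition \ref{crit}(i), it suffices to show that $b$ vanishes on $[k_0,\dots,k_m]$ whenever each $k_i$ lies in $\fk^+$ or $\fk^-$. From (\ref{bform}) and Lemma \ref{local}(iii), we get
\[b([k_0,\dots,k_m])=[b(k_0),\alpha\tau(k_1),\dots,\alpha\tau(k_m)]=[b(k_0),\dots,b(k_m)].\]
If some $k_i$ lies in $\fk^-$, we may assume $i\ge1$, by interchanging $k_0$ and $k_1$ if necessary. The middle expression then vanishes. Otherwise, the last expression lies in $\fn^{\delta(m+1)}=0$.
\end{proof}

\subsection{Prescribing the class of the kernel}

\begin{proof}[Proof of Theorem \ref{main}, part II]
Put $L=cs+1$ and $\ell=\nu=L(C+1)$.

\medskip
{\it Step 1: A filtration of $\fm$.}
Since $[\fu,\fu]\subseteq\fn$, we have $\fm=\iota(\fn)\oplus\ff_{>1}$. Thus $\fm$ is a graded subalgebra of $\ff$, and so it is free on a set of homogeneous elements. Give each free generator of degree $j$ the weight $L+j$. A monomial of length $i$ and degree $j$ in these generators then has weight $Li+j$. Hence, for every $a\geq1$,
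\[\fm[a]=\sum_{i\ge1,\ Li+j\ge a}\gamma_i\fm\cap\ff_j.\]
This formula shows that $\fm[a]$ is a $\bT$-invariant ideal of $\ff$. It also shows that $\tau$ preserves $\fm[a]_p$, since $\tau(\fm_p)\subseteq\fm_p$ by (\ref{cong}). As $\rho$ annihilates $\ff_{>s}$, we have
\begin{equation}\label{wt}
\rho(\fm[a])\subseteq\gamma_{e(a)}\fn,\quad\text{where}\quad e(a)=\max\{1,\lceil(a-s)/L\rceil\}.
\end{equation}
Note that $a\le Le(a)+s$. The ideal $\fm[\nu]$ contains $\gamma_{C+1}\fm$ and $\ff_{>\ell}$, and $\rho(\fm[\nu])=0$ because $e(\nu)=C+1>c$.

By Proposition \ref{crit}, it now suffices to prove that
\[\fj=\gamma_{m+1}\fk+\fm[\nu]\]
is admissible. Fix $p$, and let $z=x+y$ with $x\in\gamma_{m+1}\fk_p$, $y\in\fm[\nu]_p$, and $\tau(z)\in(\ff_{>\ell})_p$. Then $b(y)=0$ and $\tau(x)\in\fm[\nu]_p$. We must show that $b(x)=0$.

\medskip
{\it Step 2: Reduction to monomials of large weight.}
Apply Lemma \ref{SW} to the subalgebra $\tau(\fk_p)$ of $\fm_p$, obtaining elements $r_i$ and weights $\nu_i$. By Lemma \ref{delta}, we can write $r_i=\tau(k_i)$ with $k_i\in\fk^+$. The $k_i$ generate $\fk_p$ modulo the ideal
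\[\fz=\{k\in\fk_p\ |\ \tau(k)\in\fm[\nu]_p\}.\]
Since $m\ge1$, it follows that $x=u(k_1,k_2,\dots)+x'$, where $x'\in[\fk_p,\fz]$ and $u$ is a combination of Lie monomials of length greater than $m$.

We have $\rho\tau(\fz)=0$, so $b(x')=0$ by (\ref{bform}). Moreover,
\[u(r_1,r_2,\dots)=\tau(x)-\tau(x')\in\fm[\nu]_p.\]
By Lemma \ref{SW}(ii), $u$ is a combination of monomials that have both length greater than $m$ and weight at least $\nu$.

\medskip
{\it Step 3: The map $b$ annihilates these monomials.}
Put $e_i=e(\nu_i)$. By the Jacobi identity, a Lie monomial is a combination of left-normed monomials in the same letters, all beginning with any one prescribed letter. It is therefore enough to treat $[k_{i_0},\dots,k_{i_n}]$, where $n\ge m$, $\nu_{i_0}+\dots+\nu_{i_n}\ge\nu$, and $e_{i_0}$ is the least of the $e_{i_j}$.

Let $E=e_{i_1}+\dots+e_{i_n}$. By (\ref{bform}), (\ref{wt}), and Lemma \ref{delta},
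\[b([k_{i_0},\dots,k_{i_n}])=[b(k_{i_0}),\alpha(r_{i_1}),\dots,\alpha(r_{i_n})]\in\fn^{\delta+E}.\]
Suppose that this is nonzero. Then $E\le c-\delta$. Hence $n+1\le c$ and $e_{i_0}\le\lfloor(c-\delta)/m\rfloor$, so that $e_{i_0}+E\le C$. But then
\[\nu_{i_0}+\dots+\nu_{i_n}\le L(e_{i_0}+E)+(n+1)s\le LC+cs<\nu,\]
a contradiction. Thus $b(x)=0$.
\end{proof}

\subsection{Torsion-free covers}

\begin{proof}[Proof of Corollary \ref{tf}]
Theorem \ref{main} gives an $\M_1^\pi$-covering $G_1\to G$ with abelian kernel $K$. Choose a torsion-free normal subgroup $H$ of finite index in $G_1$, and an epimorphism from a finitely generated free group $F$ onto $G_1/H$. Let $R\le F$ be the preimage of the abelian group $KH/H$. Then $F/R'$ maps onto $G_1/H$ and is virtually polycyclic. It is torsion-free by \cite[Theorem 2]{Hig}, which states that $F/R'$ is torsion-free for every normal subgroup $R$ of a free group $F$.

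The fiber product $G^\ast=G_1\times_{G_1/H}F/R'$ is an $\M^\pi$-group that covers $G$. A torsion element of $G^\ast$ has trivial second coordinate. Its first coordinate therefore lies in $H$ and is also trivial. The kernel of $G^\ast\to G$ lies in the abelian group $K\times R/R'$.
\end{proof}

\section{Proof of Theorem \ref{rank}}

Suppose first that (I) holds, with cover $G^\ast$, and put $N^\ast=\Fitt(G^\ast)$. By Proposition \ref{known}(iv), the image $N_1$ of $N^\ast$ in $G$ is nilpotent, and $G/N_1$ is finitely generated and virtually abelian. Thus $N$ is a product of finitely many nilpotent normal subgroups and is nilpotent.

Modulo its finite torsion subgroup, $N^\ast$ has torsion-free upper central factors $A$. For $p\notin\pi$, each $A\otimes\Z_{(p)}$ is finitely generated over $\Z_{(p)}$. Hence the characteristic polynomial of any automorphism of $A$ has coefficients in $\Z[\pi^{-1}]$. Since $N/N_1$ is polycyclic, it follows that $G$ acts $\pi$-integrally on $N_{\rm ab}$. So (II) holds.

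Conversely, assume (II). Let $r$ be the rank of $G$, and let $q_1,\dots,q_k$ generate $Q=G/N$. We proceed in four steps.

\medskip
{\it Step 1: A relatively free group.}
Let $F$ be free on $y_1,\dots,y_k,x_1,\dots,x_r$, and map it onto $Q$ by $y_i\mapsto q_i$ and $x_j\mapsto1$. A homomorphism is said to be {\it over $Q$} if it commutes with the maps to $Q$. Let $V$ be the intersection of the kernels of all homomorphisms $F\to G$ over $Q$. Put $\Phi=F/V$ and $M=\Ker(\Phi\to Q)$.

The group $\Phi$ embeds in a Cartesian power of $G$, with all coordinates of each element lying in one coset of $N$. Hence $M$ is nilpotent, and the coset laws of $G$ hold on the corresponding cosets of $M$. Since $N$ has rank at most $r$, every finite subset of $G$ lies in the image of a homomorphism $\Phi\to G$ over $Q$.

We claim that $\Phi\in\M^\pi$. Let $a\in Q$, and let $A$ be a lower central factor of $N$. By \cite[Lemma 3.24(i)]{KL} and the remark after \cite[Definition 1.10]{KL}, we have $f(a)A=0$ for an integer polynomial $f$ whose leading and constant coefficients are products of primes in $\pi$, up to sign. We can take $f$ primitive. Indeed, if $f=nf_0$ with $f_0$ primitive, then $f_0(a)A$ has finite exponent and finite rank. It is thus finite and is annihilated by $a^j-1$ for some $j\geq1$.

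The product $f_a$ of these polynomials over all the factors $A$ is again of this kind. Because $M$ embeds in a Cartesian power of $N$, the element $f_a(a)$ annihilates $M_{\rm ab}$. The additive group of $\Z[t,t^{-1}]/(f_a)$ lies in $\M^\pi$ by \cite[Lemma 7.5]{KL}.

Now let $a$ range over a finite generating set of an abelian subgroup of finite index in $Q$. As $Q$ is finitely presented, $M_{\rm ab}$ is a finitely generated module over the tensor product of the rings $\Z[t,t^{-1}]/(f_a)$. Thus $M_{\rm ab}\in\M^\pi$. Hence the nilpotent group $M$ lies in $\M^\pi$, and so does $\Phi$.

\medskip
{\it Step 2: The group $\Phi$ is virtually torsion-free.}
Let $N_1\le G$ be the preimage of $\Fitt(\Phi)/M\le Q$. Every finite subset of $N_1$ lies in a homomorphic image of $\Fitt(\Phi)$. So $N_1$ is nilpotent, which shows that $\Fitt(\Phi)=M$.

Theorem \ref{main} now provides an $\M_1$-covering $\Phi^\ast\to\Phi$ that preserves laws. Lift $F\to\Phi$ to $F\to\Phi^\ast$. Each element of $V$, together with $(q_1,\dots,q_k,1,\dots,1)$, is a coset law of $G$. It is therefore a coset law of $\Phi$ and of $\Phi^\ast$. Hence the lift annihilates $V$, the covering splits, and $\Phi$ embeds in $\Phi^\ast$.

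\medskip
{\it Step 3: Passing to a limit.}
Since $G$ is countable, it is the union of an ascending chain of subgroups $\alpha_j(\Phi)$, where each $\alpha_j:\Phi\to G$ is over $Q$. Lifting generators as in Step 2, we obtain endomorphisms $\beta_j$ of $\Phi$ over $Q$ with $\alpha_{j+1}\beta_j=\alpha_j$. Let $G_1$ be the direct limit of the $\beta_j$, and let $\phi:G_1\to G$ be the induced epimorphism.

The group $G_1$ has finite rank, and its finitely generated subgroups lie in $\M^\pi$. The subgroup $M_1=\phi^{-1}(N)$ is a direct limit of copies of $M$. It is therefore nilpotent, and its torsion subgroup is no larger than that of $M$, which is finite. By Proposition \ref{known}(iv), $G_1$ is virtually torsion-free. Coset laws pass to direct limits, so $\phi$ is a Fitting covering that preserves laws.

\medskip
{\it Step 4: Reducing the spectrum.}
Choose a finitely generated $H\le G_1$ such that $HM_1=G_1$ and every element of $M_1$ has a positive power in $Y=H\cap M_1$. For each prime $p$, let $Y_p$ be the $p$-isolator of $Y$ in $M_1$. The subgroups $Y_p$ generate $M_1$.

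For $p\in\pi$, put $Z_p=Y_p$. For $p\notin\pi$, the index of $\phi(Y)$ in $\phi(Y_p)$ is finite, because $N$ has finite rank and no section $\Z(p^\infty)$. In this case, let $Z_p$ be generated by $Y$ and the $H$-conjugates of finitely many elements of $Y_p$, chosen so that $\phi(Z_p)=\phi(Y_p)$. This group lies in a finitely generated subgroup of $G_1$ and hence in $\M^\pi$.

Let $Z$ be generated by all the $Z_p$. Then $G^\ast=HZ$ maps onto $G$. For $p\notin\pi$, the group $Z$ lies in the $p'$-isolator of $Z_p$, so it has no section $\Z(p^\infty)$. Since $G^\ast/Z$ is a quotient of $H$, we conclude that $\spec(G^\ast)\subseteq\pi$. The restriction of $\phi$ to $G^\ast$ is the required covering.\qed

\begin{remark}\label{noab}
Let $G$ be the direct sum, over all primes $p$, of the groups of unitriangular $3\times3$ matrices over $\mathbb F_p$. It satisfies (II) when $\pi$ is the set of all primes. For any cover $G^\ast$ as in (I), the image of $\Fitt(G^\ast)$ has finite index in $G$. Thus $\Fitt(G^\ast)$ remains nonabelian modulo its finite torsion subgroup. Each of its elements has a positive power in the kernel, so the kernel is nonabelian.
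\end{remark}

\section{Examples}\label{examples}

\subsection{An obstruction to small kernels}

For a nilpotent ring $\fa$ without identity, $1+\fa$ denotes its adjoint group.

\begin{lemma}\label{obs}
Let $p$ be a prime, let $m\ge1$, and let $\fa$ be a ring with $\fa^p=0$. Let $\theta,\theta_0,\dots,\theta_m:\Z[1/p]\to\fa$ be additive maps such that $\Ker\theta=\Z$, $\theta_i(x)^2=0$, and the Lie product satisfies
\[[\theta_0(x_0),\dots,\theta_m(x_m)]=\theta(x_0\cdots x_m).\]
Let $\phi:N^\ast\to N$ be an epimorphism, where $1+\fa\le N$ and $N^\ast$ is nilpotent of class less than $p$ with finite torsion subgroup. Suppose that $N^\ast$ has normal subgroups $F_0,\dots,F_m$ such that $[F_0,\dots,F_m]=1$ and $1+\theta_i(r)\in\phi(F_i)$ for all $i$, where $r$ is a nonzero integer. Then $\nil(\Ker\phi)>m$.
\end{lemma}

\begin{proof}
Passing to the preimage of $1+\fa$, we may assume $N=1+\fa$. Localize at $p$ and apply the Lazard correspondence. Both operations respect normal subgroups and their commutators. We obtain an epimorphism of Lie rings $L^\ast\to\fa\otimes\Z_{(p)}$, where $L^\ast$ has finite torsion subgroup. We also obtain preimages $f_i$ of the $\theta_i(r)$ with $[f_0,\dots,f_m]=0$.

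Suppose that the kernel $I$ has class at most $m$. For $n\ge1$, choose preimages $y_i$ of $\theta_i(rp^{-n})$, and write $f_i=k_i+p^ny_i$ with $k_i\in I$. Expand $[f_0,\dots,f_m]$. The term $[k_0,\dots,k_m]$ vanishes, and every other term has a coefficient divisible by $p^n$. Hence
\[0=[f_0,\dots,f_m]=p^nz,\qquad\text{where}\quad z\equiv p^{nm}[y_0,\dots,y_m]\pmod I.\]
So $z$ is a torsion element with image $\theta(r^{m+1}p^{-n})$. The order of this image tends to infinity with $n$, which is a contradiction.
\end{proof}

\subsection{Sharpness of the bounds}

\begin{construct}\label{graph}
Fix a prime $p$, an integer $m\ge1$, and $\delta\in\{1,2\}$. Form a directed graph with distinguished vertices $0,\dots,m+1$. Join each $i\le m$ to $i+1$ by one or more {\it main paths}, to be specified, and by one {\it detour} of length $\delta$. No two of these paths share an interior vertex.

Consider rational matrices indexed by the vertices, with matrix units $E_{uv}$. Let $\fa$ be the ring generated by the groups $\Z E_{uv}$, for arrows $u\to v$ on main paths, and the groups $\Z[1/p]E_{uv}$, for arrows on detours. Thus $\fa$ is spanned by the products along paths. Such a product has coefficients in $\Z[1/p]$ if the path uses an arrow of a detour, and in $\Z$ otherwise. The group $1+\fa$ is torsion-free, nilpotent, and minimax. It is generated by the elementary matrices belonging to the arrows.

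If $\delta=2$, let $\Delta$ be the diagonal matrix with entry $p$ at the midpoints of the detours and $1$ elsewhere. Then $\Delta$ normalizes $\fa$, and $(1+\fa)\langle\Delta\rangle$ is finitely generated. If $\delta=1$, put $\Delta=1$. Finally, define
\[\theta_i(x)=xE_{i,i+1},\qquad\theta(x)=xE_{0,m+1}.\]
\end{construct}

\begin{proof}[Proof of Theorem \ref{sharp}, part II]
Put $e_0=\lfloor(c-\delta)/m\rfloor$. Since $C>c$, we have $e_0>\delta$. Choose $e_1,\dots,e_m\ge e_0$ with sum $c-\delta$, so that $e_0+\dots+e_m=C$. Apply Construction \ref{graph} with $p>C$ and with a single main path of length $e_i$ from $i$ to $i+1$.

A path that uses an arrow of a detour has length at most $C-e_0+\delta=c$. Hence $\fa^{c+1}$ is the integral span of the matrix units belonging to paths of length greater than $c$, none of which uses a detour. Put
\[N=1+\fa/\fa^{c+1},\qquad G=N\rtimes\langle\Delta\rangle.\]
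The map $\theta$ into $\fa/\fa^{c+1}$ has kernel $\Z$. Taking commutators along a path of length $c$ through the first detour shows that $\nil N=c$. No nontrivial element of $\langle\Delta\rangle$ acts unipotently on $\fa/\fa^2$, so $N=\Fitt(G)$. The group $G$ is covered by the $\M_1$-group $(1+\fa)\langle\Delta\rangle$.

Let $\phi$ be a Fitting $\M_1$-covering with $\nil N^\ast<C$, and put $F_i=\gamma_{e_i}N^\ast$. Then $[F_0,\dots,F_m]=1$. Commutators along the main paths show that $1+\theta_i(1)\in\gamma_{e_i}N=\phi(F_i)$. Lemma \ref{obs} yields $\nil(\Ker\phi)>m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, part I]
Put $m=\lfloor c/\delta\rfloor-1\ge1$ and $d=m+3$, and take $p>c$. Let $l_0=2$, and let $l_i=i+1$ for $1\le i\le m$. Then
\begin{equation}\label{kraft}
2^{l_0+1}+\dots+2^{l_m+1}=2^d.
\end{equation}

Choose a finite solvable group $H_i\le\GL_{n_i}(\Z)$ of derived length $l_i$ such that $H_i^{(l_i-1)}$ fixes no nonzero vector. Such a group exists: start with any finite group $H$ of derived length $l_i$, and take its image on the quotient of $\Z H$ by the fixed points of $H^{(l_i-1)}$.

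Apply Construction \ref{graph} with $n_i$ main paths of length two from $i$ to $i+1$. Let $H_i$ act on the coordinates indexed by their midpoints. Then $H=\prod H_i$ normalizes $\fa$. Put
\[\widetilde G=(1+\fa)\rtimes(H\times\langle\Delta\rangle),\qquad G_1=\widetilde G/(1+\Z E_{0,m+1}),\]
noting that the subgroup factored out is central.

\medskip
{\it Step 1: $\der(G_1)\le d$.}
Give weight $2^{l_i}$ to the arrows on the main paths from $i$ to $i+1$, and weight $2$ to the arrows on detours. Let $\fa[n]$ be the ideal spanned by the products along paths of weight at least $n$. We claim that
\[\widetilde G^{(j)}\le(1+\fa[2^j])H^{(j)}\qquad(j\ge1).\]
This holds for $j=1$, since $\fa=\fa[2]$. If $H_i^{(j)}\ne1$, then $l_i\ge j+1$, and $H_i$ acts trivially on $\fa/\fa[2^{l_i}]$. Thus $H^{(j)}$ acts trivially on $\fa/\fa[2^{j+1}]$. Since also $\fa[2^j]^2\subseteq\fa[2^{j+1}]$, the claim follows by induction.

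Each detour has smaller weight than the main paths parallel to it. So (\ref{kraft}) gives $\fa[2^d]=\Z E_{0,m+1}$. As $H^{(d)}=1$, we conclude that $G_1^{(d)}=1$.

\medskip
{\it Step 2: $1+\theta_i(r)\in G_1^{(l_i+1)}$ for some nonzero integer $r$ and all $i$.}
The main arrows leaving $i$ span an $H_i$-invariant subgroup $\Z^{n_i}$ of $1+\fa$. So do the main arrows entering $i+1$. For $j<l_i$, the finite group $H_i^{(j)}$ fixes no nonzero vector in either lattice. Hence its commutator with a sublattice of finite index again has finite index. By induction, $\widetilde G^{(l_i)}$ contains a subgroup of finite index in each lattice. One more commutator gives $1+r_iE_{i,i+1}\in\widetilde G^{(l_i+1)}$ with $r_i\neq0$. Take $r=r_0\cdots r_m$.

\medskip
{\it Step 3: The group $G$.}
Suppose that $\delta=2$, and put $\fc=\fa$. The group $H\times\langle\Delta\rangle$ acts faithfully on $(\fa/\fa^2)\otimes\Q$ by semisimple operators. Hence $\Fitt(G_1)$ is the image of $1+\fc$, and it has class $2(m+1)$. If $c$ is even, take $G=G_1$. If $c$ is odd, take the direct product of $G_1$ with a finitely generated torsion-free metabelian group of class $c$.

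Suppose that $\delta=1$, and put $\fc=\fa^2+\sum_i\Z[1/p]E_{i,i+1}$. Then $\fc^{m+2}=0$, and the image of $1+\fc$ in $G_1$ has class $m+1=c$. The quotient $Q=\widetilde G/(1+\fc)$ has the form $\Z^k\rtimes H$. Let $\Z^k$ act on $\Z[1/p]^k$ by multiplying the coordinates by independent powers of $p$, and let $B$ be the induced $Q$-module. Take $G=B\rtimes G_1$. Since $Q$ acts faithfully on $B\otimes\Q$ by semisimple operators, $\Fitt(G)$ is the direct product of $B$ with the image of $1+\fc$. Also, $G$ embeds in $G_1\times(B\rtimes Q)$, and $\der(B\rtimes Q)\le l_m+2=d$.

In every case, $G$ contains $G_1$, $\der(G)\le d$, and $N=\Fitt(G)$ has class $c$ and contains $1+\fc/\Z E_{0,m+1}$. Replacing $G_1$ by $\widetilde G$ in the definition of $G$ gives an $\M_1$-cover.

\medskip
{\it Step 4: The kernel.}
Let $\phi$ be a Fitting $\M_1$-covering with $\nil N^\ast=c$ and $\der(G^\ast)=\der(G)$. Put $F_i=N^\ast\cap(G^\ast)^{(l_i+1)}$. By induction, $[F_0,\dots,F_i]\le(G^\ast)^{(i+3)}$ for $1\le i\le m$. Hence $[F_0,\dots,F_m]=1$. By Step 2, $1+\theta_i(r)\in\phi(F_i)$. Lemma \ref{obs}, applied to the ring $\fc/\Z E_{0,m+1}$, gives $\nil(\Ker\phi)\ge m+1=\lfloor c/\delta\rfloor$.
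\end{proof}

\subsection{A finite group}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $P$ be the group of upper unitriangular $8\times8$ matrices over $\mathbb F_2$, indexed by $0,\dots,7$. Let $P_0$ consist of the matrices whose diagonal blocks for the partition $\{0,1,2\}$, $\{3,4,5,6\}$, $\{7\}$ are identity matrices. Then $P_0$ is normal of class $2$, the quotient $Q=P/P_0$ is metabelian, and $\der(P)=3$.

Put $G=\mathbb F_3Q\rtimes P$. Then $N=\mathbb F_3Q\times P_0$ has class $2$. Since $G''\le\mathbb F_3Q\times P''$, which is abelian, $\der(G)=3$. The elements
\[a=1+E_{23}\in N,\qquad g=1+E_{02}\in G',\qquad y=1+E_{37}\in G''\]
satisfy $g^2=1$ and $[a,g,y]=1+E_{07}\ne1$.

Suppose that $\phi:G^\ast\to G$ is a covering with $\der(G^\ast)=3$ in which $M=\phi^{-1}(N)$ is torsion-free of class $2$. The abelian group $(G^\ast)''$ lies in $M$, because $Q$ is metabelian. Choose lifts $a^\ast\in M$, $g^\ast\in(G^\ast)'$, and $y^\ast\in(G^\ast)''$, and put $x=[a^\ast,g^\ast]$.

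On $M_{\rm ab}$, we have $(g^\ast-1)^2=-2(g^\ast-1)$. Hence $x^2\equiv[x,g^\ast]^{-1}$ modulo $M'$. Now $[x,g^\ast]$ lies in $(G^\ast)''$, and $M'$ is central in $M$. Therefore
\[[x,y^\ast]^2=[x^2,y^\ast]=1.\]
As $M$ is torsion-free, $[x,y^\ast]=1$. Applying $\phi$ gives $[a,g,y]=1$, a contradiction.
\end{proof}

\end{document}
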